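\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Exponential relaxation for the WFP equation]{The Wigner-Fokker-Planck
equation: A short proof of exponential relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnold, Gamba, Gualdani, Mischler, Mouhot and Sparber proved that the
Wigner-Fokker-Planck equation with a slightly perturbed harmonic potential has
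a unique normalized steady state in a polynomially weighted $L^2$--space, that
this state is a density matrix, and that it attracts solutions exponentially
fast. We give a short proof that uses no spectral theory. The decay of the
unperturbed flow follows from a Fourier estimate in unweighted $L^2$ and an
integration by parts, and the steady state is given by an explicit integral.
The argument allows lighter weights and gives better constants.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the \emph{Wigner-Fokker-Planck} (WFP) equation
with normalized physical constants,
\begin{equation}\label{wfp}
\left\{
\begin{aligned}
\partial_t w+\xi\cdot\nabla_x w+\Theta[V]w
 &=\Delta_\xi w+2\diver_\xi(\xi w)+\Delta_x w,\\
w|_{t=0}&=w_0,
\end{aligned}
\right.
\end{equation}
for $x,\xi\in\R^d$ and $t\ge0$. It describes a quantum particle that moves in
a real potential $V$ and is coupled to a heat bath. In terms of the partial
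Fourier transform $\F w(x,\eta)=\int w(x,\xi)\E^{-\I\xi\cdot\eta}\D\xi$, the
potential term is
\begin{equation}\label{theta}
\Theta[V]w=-\I\,\F^{-1}(D_V\,\F w),\qquad
D_V(x,\eta):=V\big(x+\tfrac\eta2\big)-V\big(x-\tfrac\eta2\big).
\end{equation}
The unknown is the \emph{Wigner function} of an operator $\rho$ on
$L^2(\R^d)$, whose integral kernel is determined by
\begin{equation}\label{wigner}
\rho\big(x-\tfrac\eta2,\,x+\tfrac\eta2\big)=\F w(x,\eta).
\end{equation}
This relation identifies $L^2(\R^{2d})$ with the Hilbert-Schmidt class
$\mathscr T_2$, and $\|\rho\|_{\mathscr T_2}=(2\pi)^{d/2}\|w\|_{L^2}$.
Physical states have unit trace and lie in $\mathscr T_1^+$, the positive cone
of the trace class $\mathscr T_1$.

For harmonic $V$, the steady state and the convergence towards it were obtained
in \cite{SCDM}. Subquadratic perturbations of arbitrary size are treated in
\cite{AFN} by means of quantum Markov semigroups, without a rate of
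convergence. The exponential rate for small perturbations is due to Arnold,
Gamba, Gualdani, Mischler, Mouhot and Sparber \cite{AGGMMS}. Since the
perturbation is in general unbounded on the natural Gaussian weighted space,
they work with polynomial weights. Their main task is to show that the
\emph{unperturbed} semigroup still decays there. They start from the spectral
gap in the Gaussian space, split the generator with a cut-off, prove coercivity
of one part, factorize the resolvent as in \cite{GMM,Mo}, and apply the
Gearhart-Pr\"uss theorem.

Our aim is to prove both main theorems of \cite{AGGMMS} without these steps.
Let $w(t)$ be an unperturbed solution of zero mass. Two facts suffice.
\begin{itemize}
\item In Fourier variables the flow contracts the argument of $\widehat w_0$
towards the origin, where $\widehat w_0$ vanishes, and multiplies by a
Gaussian. Hence the \emph{unweighted} $L^2$--norm of $w(t)$ decays
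exponentially.
\item The drift damps a polynomially weighted norm, up to an error which is a
multiple of the unweighted norm. Hence the weighted norm decays too.
\end{itemize}
The steady state of the perturbed equation is then the limit of one particular
solution, so that no fixed point iteration is needed either.

Neither fact is new in kind. The first is the mechanism behind the Fourier
based distances of \cite{GTW}, applied to Fokker-Planck equations in
\cite{CT}. The closest precedent for our argument is the work of Gallay and
Wayne \cite{GW} on the vorticity equation, where the drift is isotropic. In
the proof of their Theorem~3.2, a weighted energy inequality turns
$L^2$--convergence into weighted convergence, without a rate. Their Appendix~A
contains sharp weighted bounds for the linear semigroup. Quadratic forms adapted
to a non-symmetric drift matrix are used in \cite{AE}, and exponential weights
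are treated in \cite{AAS}. The splitting methods of \cite{GMM,MM} cover
nonlinear drifts, which our argument does not. From \cite{AGGMMS} we keep the
function spaces, the way of bounding the perturbation, the Gronwall argument for
the perturbed flow, and the idea of deducing positivity and trace norm
convergence from the time-dependent problem. All the estimates we need are
proved below.

Section~\ref{sset} states the results. Section~\ref{sfree} treats the
unperturbed flow and Section~\ref{sbound} the perturbation. The theorems are
proved in Section~\ref{sproof}. Appendix~\ref{app} evaluates our constants;
it serves only to check that they are at least as good as those of
\cite{AGGMMS}.

\section{Setting and main results}\label{sset}

\subsection{Basic definitions}
We write $y=(x,\xi)\in\R^{2d}$ and
$\widehat w(k)=\int w(y)\E^{-\I k\cdot y}\D y$. The operators $\nabla$,
$\diver$ and $\Delta$ act on $y$. For the potential
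\[
V(x)=\tfrac12|x|^2+\lambda V_0(x),\qquad\lambda\in\R,
\]
equation \eqref{wfp} reads $\partial_tw=Lw-\lambda\Theta[V_0]w$, where
\[
Lw:=\Delta w+\diver(w\,By),\qquad
B:=\begin{pmatrix}0&-I\\ I&2I\end{pmatrix}.
\]
Differentiation shows that $L\mu=0$ for the probability density
\[
\mu=c\,\E^{-A},\qquad A(y):=\tfrac14\big(|x+\xi|^2+2|\xi|^2\big).
\]
The Hessian of $A$ has the eigenvalues $\sigma:=1-1/\sqrt2$ and $2-\sigma$.

Throughout, $m>d$ is an integer and $\h_m$ is the complex Hilbert space with
norm
\[
\|w\|_m^2:=\int(1+A^m)\,|w|^2\D y.
\]
By the Cauchy-Schwarz inequality, $\h_m$ embeds into $L^1$. The functions of
zero mass, $\int w\D y=0$, therefore form a closed subspace $\h_m^\perp$.

We assume that $V_0\in C^m(\R^d;\R)$ has bounded derivatives of all orders
$0,\dots,m$. We let $\Gamma_m$ be any upper bound for the norm of
$\Theta[V_0]$ on $\h_m$. By Proposition~\ref{pert} one can take
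\begin{equation}\label{Gamma}
\Gamma_m=C_m\max_{|\alpha|\le m}\|\partial^\alpha V_0\|_{L^\infty},
\end{equation}
with $C_m$ depending only on $m$ and $d$.

\subsection{Main results}

\begin{theorem}\label{th1}
Let $m>d$ and $0<\gamma<1$. There is a constant
$\delta=\delta(m,d,\gamma)\ge1$ such that the following holds whenever
\[
\kappa:=\gamma-|\lambda|\,\delta\,\Gamma_m>0.
\]
\begin{itemize}
\item[(i)] The equation $Lw=\lambda\Theta[V_0]w$ has exactly one distributional
solution $w_\infty\in\h_m$ of mass one. It is real valued and lies in
$H^1(\R^{2d})\cap H^2_{\rm loc}(\R^{2d})$.
\item[(ii)] For each $w_0\in\h_m$, equation \eqref{wfp} has a unique mild
solution $w\in C([0,\infty),\h_m)$. If $w_0$ has mass one, then
\[
\|w(t)-w_\infty\|_m\le\delta\,\E^{-\kappa t}\,\|w_0-w_\infty\|_m,
\qquad t\ge0.
\]
\item[(iii)] The steady state satisfies
$\displaystyle\|w_\infty-\mu\|_m\le
\frac{|\lambda|\,\delta\,\Gamma_m}{\kappa}\,\|\mu\|_m$.
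\end{itemize}
If $m\ge2d/\sigma$ and $\gamma\le\sigma$, then any $\delta\ge(8m)^m$ is
admissible.
\end{theorem}

Let $\rho_0$, $\rho(t)$ and $\rho_\infty$ be the operators associated with
$w_0$, $w(t)$ and $w_\infty$ by \eqref{wigner}.

\begin{theorem}\label{th2}
Under the assumptions of Theorem~\ref{th1}, let $w_0\in\h_m$ have mass one.
\begin{itemize}
\item[(i)] $\rho_\infty\in\mathscr T_1^+$ and $\tr\rho_\infty=1$.
\item[(ii)] $\rho\in C([0,\infty),\mathscr T_2)$, and for all $t\ge0$,
\[
\|\rho(t)-\rho_\infty\|_{\mathscr T_2}
\le(2\pi)^{d/2}\,\delta\,\E^{-\kappa t}\,\|w_0-w_\infty\|_m.
\]
\item[(iii)] If $\rho_0\in\mathscr T_1^+$, then
$\|\rho(t)-\rho_\infty\|_{\mathscr T_1}\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
These statements contain Theorems~1 and~2 of \cite{AGGMMS}, including their
constants (see Appendix~\ref{app}). The hypotheses there imply
$m\ge2d/\sigma\approx6.8\,d$ and $\gamma<\sigma\approx0.29$. No $\gamma>1$ is
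possible, because $(\partial_{x_1}-\partial_{\xi_1})\mu\in\h_m^\perp$ is an
eigenfunction of $L$ with eigenvalue $-1$.
\end{remark}

\section{The unperturbed problem in $\h_m$}\label{sfree}

\subsection{The solution formula}
Put $M_t:=\E^{-tB}$ and $Q_t:=2\int_0^tM_\tau M_\tau^T\D\tau$. The matrices
$Q_t$ increase with $t$ and are positive definite for $t>0$. Since $(B-I)^2=0$
and $\|B-I\|=2$, we have
\begin{equation}\label{M}
\|M_t\|\le(1+2t)\E^{-t},\qquad\det M_t=\E^{-2dt}.
\end{equation}
The Fourier transform of $\partial_tw=Lw$ is
$\partial_t\widehat w+B^Tk\cdot\nabla_k\widehat w=-|k|^2\widehat w$. The method
of characteristics gives the solution operator $U_t$:
\begin{equation}\label{U}
\widehat{U_tw}(k)=\E^{-\frac12k\cdot Q_tk}\;\widehat w(M_t^Tk).
\end{equation}
This formula defines a mass preserving semigroup on the Schwartz space
$\mathcal S$, smooth in $t$. By duality it also defines a semigroup on
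$\mathcal S'$, and on both spaces
\begin{equation}\label{ftc}
U_tw-w=\int_0^tU_\tau Lw\D\tau.
\end{equation}
By \eqref{M} and Plancherel's theorem,
$\|U_tw\|_{L^2}\le\E^{dt}\|w\|_{L^2}$.

\subsection{Exponential decay}
We first estimate the unweighted norm.

\begin{lemma}\label{fourier}
For $0<\theta<1$ there is a constant $c_1$ such that
\[
\|U_tw\|_{L^2}\le c_1\E^{-\theta t}\|w\|_m,\qquad w\in\h_m^\perp,\quad t\ge0.
\]
\end{lemma}

\begin{proof}
For $t\le1$ use $\|U_tw\|_{L^2}\le\E^{dt}\|w\|_m$. For $t\ge1$, fix
$s\in(\theta,1]$ with $s<m-d$. Since $w$ has zero mass,
\[
|\widehat w(k)|=\Big|\int(\E^{-\I k\cdot y}-1)\,w\D y\Big|
\le2|k|^s\int|y|^s|w|\D y.
\]
Insert this into \eqref{U}, and use $Q_t\ge Q_1$, Plancherel's theorem and the
Cauchy-Schwarz inequality:
\begin{equation}\label{c1}
\|U_tw\|_{L^2}^2\le4\|M_t\|^{2s}
\Big(\int|k|^{2s}\E^{-k\cdot Q_1k}\frac{\D k}{(2\pi)^{2d}}\Big)
\Big(\int\frac{|y|^{2s}}{1+A^m}\D y\Big)\|w\|_m^2.
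\end{equation}
Both integrals are finite, and $\|M_t\|^s\le C\E^{-\theta t}$ by \eqref{M}.
\end{proof}

The next lemma restores the weight.

\begin{lemma}\label{energy}
For $0<\gamma<1$ there are a weight $\phi\ge1$, comparable to $1+A^m$, and a
constant $c_2>0$ such that $\En(w):=\int\phi\,|w|^2\D y$ satisfies
\begin{equation}\label{lyap}
\frac{\mathrm d}{\mathrm dt}\En(U_tw)\le-2\gamma\,\En(U_tw)
+c_2\|U_tw\|_{L^2}^2,\qquad w\in\mathcal S.
\end{equation}
\end{lemma}

\begin{proof}
Since $m\ge d+1$, we can choose $\eps>0$ with
$b:=m(2-\eps)-2d-2\gamma>0$. Let
\[
q:=\tfrac14\big(|x+\xi|^2+\eps^2|\xi|^2\big),\qquad\phi:=1+q^m.
\]
The form $q$ is positive definite, and
$By\cdot\nabla q=2q+\frac{\eps^2}2\,\xi\cdot(x+\xi)\ge(2-\eps)q$.
For $v=U_tw$, integration by parts and $\tr B=2d$ give
\[
\frac{\mathrm d}{\mathrm dt}\En(v)+2\gamma\,\En(v)
=-2\int\phi\,|\nabla v|^2\D y+\int\psi\,|v|^2\D y,
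\]
where
\begin{equation}\label{psi}
\psi:=\Delta\phi-By\cdot\nabla\phi+(2d+2\gamma)\phi
\le\Delta(q^m)-b\,q^m+2d+2\gamma.
\end{equation}
The polynomial $\Delta(q^m)$ has degree $2m-2$. Hence $\psi$ is bounded above
by a constant $c_2>0$.
\end{proof}

As $\phi\ge1$, inequality \eqref{lyap} implies
$\En(U_tw)\le\E^{c_2t}\En(w)$. By density of $\mathcal S$, the operators $U_t$
thus form a $C_0$-semigroup on $\h_m$. By \eqref{ftc}, its generator is $L$
with the domain $\{w\in\h_m:Lw\in\h_m\}$, where $Lw$ is taken in the sense of
distributions. (The dense invariant subspace $\mathcal S$ is a core, so this
generator is also the closure of $L|_{C_0^\infty}$.)

\begin{proposition}\label{decay}
For $0<\gamma<1$ there is a constant $\delta=\delta(m,d,\gamma)\ge1$ such that
\begin{equation}\label{dec}
\|U_tw\|_m\le\delta\,\E^{-\gamma t}\|w\|_m,\qquad w\in\h_m^\perp,\quad t\ge0.
\end{equation}
\end{proposition}

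\begin{proof}
Integrating \eqref{lyap} gives
\[
\E^{2\gamma t}\En(U_tw)\le\En(w)
+c_2\int_0^t\E^{2\gamma\tau}\|U_\tau w\|_{L^2}^2\D\tau,
\]
first for $w\in\mathcal S$ and then, by density, for all $w\in\h_m$. If $w$ has
zero mass, Lemma~\ref{fourier} with any $\theta\in(\gamma,1)$ yields
\begin{equation}\label{delta}
\E^{2\gamma t}\En(U_tw)\le\En(w)+\frac{c_1^2c_2}{2(\theta-\gamma)}\,\|w\|_m^2.
\end{equation}
This proves \eqref{dec}, because $\En$ is equivalent to $\|\cdot\|_m^2$.
\end{proof}

\section{Boundedness of the perturbation}\label{sbound}

The following is Proposition~5.1 of \cite{AGGMMS}, and the proof is a condensed
form of theirs.

\begin{proposition}\label{pert}
The operator $\Theta[V_0]$ maps $\h_m$ into $\h_m^\perp$, with norm at most
\eqref{Gamma}.
\end{proposition}

\begin{proof}
The weight $1+A^m$ is comparable to
$|x|^{2m}+\sum_{|\alpha|\le m}|\xi^\alpha|^2$. By Plancherel's theorem in
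$\xi$, the norm $\|w\|_m$ is therefore equivalent to
\[
\big\||x|^m\F w\big\|_{L^2}
+\sum_{|\alpha|\le m}\|\partial_\eta^\alpha\F w\|_{L^2}.
\]
Since $|\partial_\eta^\alpha D_{V_0}|\le2\|\partial^\alpha V_0\|_{L^\infty}$,
the bound follows from \eqref{theta} and the Leibniz rule. In particular $w$ and
$\Theta[V_0]w$ are both integrable. For almost every $x$, their partial Fourier
transforms are then continuous in $\eta$, and
\[
\int\Theta[V_0]w\D\xi=-\I\,D_{V_0}(x,0)\,\F w(x,0)=0.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{sproof}

We abbreviate $\Theta:=\Theta[V_0]$ and let $\delta$ be any constant for which
\eqref{dec} holds.

\begin{proof}[Proof of Theorem~\ref{th1}]
Since $\Theta$ is bounded, $L-\lambda\Theta$ generates a $C_0$-semigroup $S_t$
on $\h_m$ \cite[\S III.1]{EN}. The function $S_tw_0$ is the unique mild solution
of \eqref{wfp}, that is, the unique continuous solution of
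\[
S_tw_0=U_tw_0-\lambda\int_0^tU_{t-\tau}\,\Theta S_\tau w_0\D\tau.
\]
As $\Theta$ takes values in $\h_m^\perp$, the semigroup $S_t$ preserves mass.
For $g\in\h_m^\perp$, the same formula and \eqref{dec} give
\[
\E^{\gamma t}\|S_tg\|_m\le\delta\|g\|_m
+|\lambda|\delta\Gamma_m\int_0^t\E^{\gamma\tau}\|S_\tau g\|_m\D\tau.
\]
By Gronwall's lemma,
\begin{equation}\label{Sdec}
\|S_tg\|_m\le\delta\,\E^{-\kappa t}\|g\|_m,\qquad g\in\h_m^\perp.
\end{equation}
Because $L\mu=0$, we have
$S_t\mu=\mu-\lambda\int_0^tS_\tau\Theta\mu\D\tau$. By \eqref{Sdec} with
$g=\Theta\mu$, this converges in $\h_m$ as $t\to\infty$ to
\[
w_\infty:=\mu-\lambda\int_0^\infty S_\tau\Theta\mu\D\tau,
\]
and the integral obeys the bound (iii). As the limit of $S_t\mu$, the function
$w_\infty$ has mass one and is fixed by every $S_t$. Now (ii) is \eqref{Sdec}
with $g=w_0-w_\infty$.

It remains to prove (i). By our description of the domain of $L$, the
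distributional solutions in $\h_m$ of $Lw=\lambda\Theta w$ are exactly the fixed
points of the semigroup $S_t$. So $w_\infty$ is a solution, and by (ii) it is
the only one of mass one. Since $D_{V_0}$ is real and odd in $\eta$, the
operator $\Theta$ commutes with complex conjugation, as does $L$. Uniqueness
then shows that $w_\infty$ is real. Finally,
\[
(1-\Delta)w_\infty=w_\infty+\diver(w_\infty By)-\lambda\Theta w_\infty.
\]
The right-hand side is in $H^{-1}$ because $|y|w_\infty\in L^2$, so
$w_\infty\in H^1$. The right-hand side is then in $L^2_{\rm loc}$, so
$w_\infty\in H^2_{\rm loc}$. The explicit value of $\delta$ is computed in
Appendix~\ref{app}.
\end{proof}

For Theorem~\ref{th2} we need to know that the flow preserves positivity of
$\rho$. This is known from \cite{AS}, but it can also be read off from
\eqref{U}. We use the quantum version of Bochner's theorem \cite{Ka,LM}; see
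also \cite[\S5.4]{Ho}. With
$J=\big(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\big)$, it states that
\emph{$w\in L^1\cap L^2$ is the Wigner function of some
$\rho\in\mathscr T_1^+$ if and only if the matrix
\begin{equation}\label{klm}
\Big(\widehat w(k_j-k_l)\,\E^{\frac\I2k_j\cdot Jk_l}\Big)_{j,l}
\end{equation}
is positive semidefinite for every finite family of points $k_j\in\R^{2d}$. In
that case $\tr\rho=\widehat w(0)$.} Let $\mathcal C$ be the set of $w\in\h_m$
with this property. It is closed, since $\h_m$ embeds into $L^1$.

\begin{lemma}\label{cone}
$S_t\,\mathcal C\subset\mathcal C$ for all $t\ge0$.
\end{lemma}

\begin{proof}
For $U_t$ we use the standard argument for Gaussian channels \cite{DVV}. By
\eqref{U}, the matrix \eqref{klm} of $U_tw$ is the entrywise product of the
matrix \eqref{klm} of $w$ at the points $M_t^Tk_j$ and the matrix
$\big(a_ja_l\exp(k_j\cdot Z_tk_l)\big)_{j,l}$. Here
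$a_j=\E^{-\frac12k_j\cdot Q_tk_j}$ and, because $BJ+JB^T=2J$,
\[
Z_t=Q_t+\tfrac\I2\big(J-M_tJM_t^T\big)
=\int_0^tM_\tau(2I+\I J)M_\tau^T\D\tau\ge0.
\]
By Schur's product theorem, entrywise products, and hence entrywise
exponentials, preserve positive semidefiniteness. Thus
$U_t\,\mathcal C\subset\mathcal C$.

By \eqref{theta} and \eqref{wigner}, the group $\E^{-t\lambda\Theta}$ acts as
$\rho\mapsto\E^{-\I t\lambda V_0}\rho\,\E^{\I t\lambda V_0}$, so it preserves
$\mathcal C$ as well. Both $U_t$ and $\E^{-t\lambda\Theta}$ are bounded by
$\E^{Ct}$ in the norm $\En^{1/2}$. Hence Trotter's formula
$S_tw=\lim_n\big(U_{t/n}\E^{-t\lambda\Theta/n}\big)^nw$ holds in $\h_m$
\cite[Corollary III.5.8]{EN}, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The Wigner function $g=\pi^{-d}\E^{-|y|^2}$ of the oscillator ground state lies
in $\mathcal C$ and has mass one. So $w_\infty=\lim_{t\to\infty}S_tg$ lies in
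$\mathcal C$ and has mass one, which is (i). Assertion (ii) follows from
Theorem~\ref{th1}\,(ii) and
$\|\rho\|_{\mathscr T_2}=(2\pi)^{d/2}\|w\|_{L^2}\le(2\pi)^{d/2}\|w\|_m$.

In (iii), Lemma~\ref{cone} and conservation of mass give $\rho(t)\ge0$ and
$\|\rho(t)\|_{\mathscr T_1}=1=\|\rho_\infty\|_{\mathscr T_1}$. By (ii),
$\rho(t)\to\rho_\infty$ strongly. For self-adjoint trace class operators,
strong convergence together with convergence of the trace norms implies
convergence in $\mathscr T_1$ (Gr\"umm's theorem \cite[Theorem 2.19]{Si}). This
proves (iii).
\end{proof}

\appendix
\section{The size of the constants}\label{app}

Let $m\ge2d/\sigma$ and $\gamma\le\sigma$, so that $m>6d$. In
Section~\ref{sfree} we may then choose $\eps=\sqrt2$, $s=1$ and
$\theta=\frac12$. This gives $q=A$, $\En=\|\cdot\|_m^2$ and
$b=2\sigma m-2d-2\gamma\ge1$.

\emph{Step 1: the constant $c_1$.} By \eqref{M}, $\|M_t\|^2\le4\E^{-t}$. From
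$\|B\|\le3$ we get $Q_1\ge2\int_0^1\E^{-6\tau}\D\tau\,I\ge\frac14I$, so the
first integral in \eqref{c1} is at most $4d\pi^{-d}$. Since $A\ge|y|^2/7$, the
second is at most
\[
\frac{7^{d+1}\pi^d}{(d-1)!}\int_0^\infty\frac{r^d}{1+r^m}\D r\le7^{d+1}\pi^d.
\]
Lemma~\ref{fourier} therefore holds with
$c_1^2=\max\{\E^{2d+1},\,448\,d\,7^d\}\le\E^{2m}$.

\emph{Step 2: the constant $c_2$.} From $\Delta A=2d$ and $|\nabla A|^2\le4A$
we get $\Delta(A^m)\le5m^2A^{m-1}$. By \eqref{psi},
$\psi\le5m^2A^{m-1}-A^m+m\le(6m^2)^m=:c_2$.

Since $2(\theta-\gamma)>\frac13$ and $m\ge7$, inequality \eqref{delta} yields
\eqref{dec} for every $\delta\ge(8m)^m$, because
\[
1+3(6\E^2m^2)^m\le4(45m^2)^m\le(8m)^{2m}.
\]

\emph{Step 3: comparison with \cite{AGGMMS}.} That paper assumes $m\ge Kd$ with
$K=4/a_1$, where $a_1(1+A^m)\le A^{m-1}|\nabla A|^2$ for large $|y|$. On the
lowest eigenspace of the Hessian of $A$ we have $|\nabla A|^2=2\sigma A$. Hence
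$a_1\le2\sigma$ and $K\ge2/\sigma$. The rate used there satisfies
$\widetilde\gamma_m<\gamma_m\le\sigma$. The prefactor $\delta_m$ is by
definition at least $\E^{\beta_m}$, where
$\beta_m=2d+m\big((m-1)a_2+2d\big)$ and $a_2>1$. Thus
\[
\delta_m\ge\E^{m(m+1)}\ge(8m)^m.
\]
So we may take $\gamma=\widetilde\gamma_m$ and $\delta=\delta_m$ in
Theorems~\ref{th1} and~\ref{th2}. This gives the two theorems of \cite{AGGMMS}
as stated there.

\end{document}
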